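# A short proof of the Anderson–Dawar theorem on symmetric circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson and Dawar proved that uniform symmetric circuits with majority gates define exactly the queries of fixed-point logic with counting, with companion results for Boolean circuits and non-uniform families. We give a short, elementary proof of the whole theorem. The support theorem at its centre follows from halving an orbit repeatedly. The translation into logic follows from naming gates by tuples so that all gates have equally many names.

## 1. The theorem and earlier proofs

Fix a finite relational vocabulary $\tau$ and an arity $q\ge 0$. Write $[n]=\{1,\dots,n\}$ and let $S_n$ be its symmetric group. Logarithms are to base 2. Queries are isomorphism-invariant, so we take each input structure to have universe $[n]$ for some $n\ge1$. Its elements are called *points*.

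**Circuits.** A circuit over $[n]$ is a finite directed acyclic graph (DAG) without parallel wires. Its sources carry distinct labels, each being $0$, $1$ or an atom $R(\bar a)$, where $R\in\tau$ and $\bar a$ is a tuple of points. In a *Boolean* circuit the other gates are labelled AND, OR or unary NOT. A *majority* circuit may also use MAJ, which is true when at least half of its children are true. An injection $\Omega$ assigns an output gate to each $\bar a\in[n]^q$, and the circuit selects the tuples whose output gates are true.

The circuit is *symmetric* if for every $\sigma\in S_n$ some automorphism $\pi$ of the graph sends each gate labelled $R(\bar a)$ to one labelled $R(\sigma\bar a)$, preserves all other labels, and satisfies $\pi\Omega(\bar a)=\Omega(\sigma\bar a)$. A family $(C_n)$ is *P-uniform* if $C_n$ is computable in time polynomial in $n$. It is *P/poly-uniform* if it has polynomial size.

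**Logics.** The logic $\mathrm{FP}{+}{\le}$ is inflationary fixed-point logic on the input structure extended by a disjoint ordered sort of *numbers* $\{0,\dots,n\}$. It has no order on the points. FPC adds number terms $\#x\,\psi$, which count the points satisfying $\psi$. (Counting over the ordered sort is already possible with fixed points.) The logics $\mathrm{FP}{+}\Upsilon$ and $\mathrm{FPC}{+}\Upsilon$ extend these two logics by *advice* $\Upsilon$: finitely many relations on the numbers, depending arbitrarily on $n$.

**Theorem** (Anderson and Dawar [1]). *Let $Q$ be a $q$-ary query on finite $\tau$-structures.*

1. *$Q$ has P-uniform symmetric Boolean circuits if and only if it is definable in $\mathrm{FP}{+}{\le}$.*
2. *$Q$ has P-uniform symmetric majority circuits if and only if it is definable in FPC.*
3. *$Q$ has P/poly-uniform symmetric majority circuits if and only if it is definable in $\mathrm{FPC}{+}\Upsilon$ for some $\Upsilon$. The same holds for Boolean circuits and $\mathrm{FP}{+}\Upsilon$.*

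### Earlier proofs

The hard direction is from circuits to formulas, and it has two parts.

The first part is a *support theorem*: once redundant gates are dealt with, each gate is fixed by all permutations that fix a certain bounded set of points. I know of three approaches to it.

- Anderson and Dawar [1], building on Otto [8], develop supporting partitions and prove two estimates on the indices of their stabilisers. They then extract many independent permutations from an auxiliary graph.
- Blass, Gurevich and Shelah [3, §8] had proved an analogous theorem for hereditarily finite sets, using the sunflower lemma.
- Atserias, Dawar and Ochremiak [2] and Dawar and Wilsenach [4] obtain supports from the structure theorem for subgroups of small index in $S_n$ (see [5, Theorem 5.2B]). This is the shortest earlier route I know, and it handles orbits up to size $2^{o(n)}$. Its main difficulty lies inside the cited theorem. That theorem also supplies only even permutations, so the odd ones need a further argument.

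The second part evaluates the circuit in the logic. In [1], the circuit is rewired to be rigid and canonical supports are computed. Gates are evaluated on compatible partial assignments to these supports. Counting true children then requires a sum of fractions, grouped by how the supports overlap.

### What is new

The theorem is unchanged. Both parts of its proof are simplified.

1. **Supports by halving (Lemma 2).** Some member of any orbit of size $s$ is identified by $\log s$ questions about its children. This one observation replaces the partition estimates, the independent permutations, the sunflower lemma and the subgroup theorem.
2. **Equally many names (Lemma 3).** Our naming scheme overcounts every gate by the same factor. A majority of children is therefore a majority of names. Evaluation needs no canonical supports, compatibility relation, overlap cases or division.

Some ingredients are borrowed. Halving is the standard way to find a small teaching set in learning theory (see [7]), though I have not seen it applied to supports. The shrinking step in Lemma 2 follows [3, §8]. Indexing by tuples and describing wires by equality types is in the spirit of [8] and [2]. Merging equal subcircuits and unfolding formulas into circuits are standard.

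We use only two outside facts. Both are also used in [1].

- **(F1)** The Immerman–Vardi theorem [6, 10]: if relations $P_n\subseteq\{0,\dots,n\}^b$ are decidable in time polynomial in $n$, then one fixed-point formula defines $P_n$ in $(\{0,\dots,n\},\le)$ for all $n$.
- **(F2)** FPC can count tuples (see [9]): it can compare the sizes of two definable sets of tuples of points and numbers.

## 2. Circuits as terms

A *term* over $[n]$ is $0$, $1$, an atom $R(\bar a)$, or a *compound term* $f(M)$. Here $f$ is a gate operation and $M$ is a nonempty finite **multiset** of terms, called the children. If $f$ is NOT, there is exactly one child. Each term has a truth value on each input structure, in the obvious way.

Let $m(t,u)$ be the multiplicity of $u$ as a child of $t$, which is $0$ if $u$ is not a child. The group $S_n$ acts on terms by renaming the points in atoms, and

$$m(\sigma t,\sigma u)=m(t,u).\tag{1}$$

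We store terms as DAGs with parallel edges allowed. Equality of terms is then decidable in polynomial time. Working upwards from the sources, two nodes represent the same term exactly when they have the same label and the same multiset of child terms.

Call a family of terms $(o_{\bar a})_{\bar a\in[n]^q}$ *equivariant* if $\sigma o_{\bar a}=o_{\sigma\bar a}$ for all $\sigma$ and $\bar a$. The set of all subterms of such a family is closed under $S_n$.

**Lemma 1.** *The outputs of a symmetric circuit unfold to an equivariant family. Conversely, an equivariant family can be converted in polynomial time to an equivalent symmetric circuit, which uses MAJ only if the family does.*

*Proof.* Let $\pi$ be an automorphism for $\sigma$. By induction on height, if a gate $g$ unfolds to $t$, then $\pi g$ unfolds to $\sigma t$. Apply this to the output gates.

Conversely, take one gate for each distinct subterm. For $0\le j<m(t,u)$, connect $u$ to $t$ through a new unary AND gate $(t,u,j)$. Let $\Omega(\bar a)$ be a new unary AND gate with child $o_{\bar a}$. The automorphism for $\sigma$ is given by $t\mapsto\sigma t$, $(t,u,j)\mapsto(\sigma t,\sigma u,j)$ and $\Omega(\bar a)\mapsto\Omega(\sigma\bar a)$. ∎

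## 3. Supports by halving

A set $X\subseteq[n]$ *supports* a term $t$ if every permutation that fixes $X$ pointwise also fixes $t$. In that case $\sigma X$ supports $\sigma t$.

**Lemma 2.** *Let $T$ be a set of terms closed under taking children and under $S_n$, in which every orbit has at most $s$ members. Let $k\ge0$ be an integer with*

$$k\log s<n/2\qquad\text{and}\qquad s<\binom n{k+1}.$$

*Then every term in $T$ has a support of size at most $k$.*

*Proof.* We use induction on height. Constants have empty support. An atom is supported by its entries. It has at most $k$ distinct entries, since otherwise its orbit would have at least $\binom n{k+1}$ members.

Now let $O$ be an orbit of compound terms. It suffices to find a small support for one member of $O$. All members have the same top operation, so any two differ in the multiplicity of some child.

*Halving.* Start with $P=O$. While $|P|>1$, choose a term $u$ such that $m(\cdot,u)$ is not constant on $P$. Partition $P$ by this multiplicity and replace $P$ by a smallest nonempty part. Each round at least halves $P$. So after choosing terms $u_1,\dots,u_\ell$, with $\ell\le\log s$, we reach $P=\{t\}$. The numbers $m(t,u_1),\dots,m(t,u_\ell)$ identify $t$ within $O$.

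Each $u_i$ is a child of a member of $O$, so by induction it has a support of size at most $k$. Let $X$ be the union of these supports. Then $|X|\le k\log s<n/2$. If $\sigma$ fixes $X$ pointwise, then (1) gives

$$m(\sigma t,u_i)=m(\sigma t,\sigma u_i)=m(t,u_i)\quad\text{for all }i,$$

so $\sigma t=t$. Thus $X$ supports $t$.

*Shrinking.* Write $a\sim_t b$ if $a=b$ or the transposition $(a\,b)$ fixes $t$. This is an equivalence relation, because $(a\,c)=(a\,b)(b\,c)(a\,b)$ for distinct $a,b,c$. All points outside $X$ are equivalent, so exactly one class has more than $n/2$ points. Let $Y$ be its complement. The permutations fixing $Y$ pointwise are generated by transpositions within that class, so $Y$ supports $t$.

For each $\sigma$, the set $\sigma Y$ is the complement of the largest class of $\sim_{\sigma t}$. Hence $\sigma t$ determines $\sigma Y$, and so

$$\binom n{|Y|}\le|O|\le s<\binom n{k+1}.$$

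Since $|Y|<n/2$ and binomial coefficients increase up to $n/2$, we get $|Y|\le k$. ∎

## 4. From circuits to formulas

Let $(C_n)$ be a symmetric family, and fix an integer $c\ge1$ with $|C_n|\le(n+1)^c$ for all $n$. Let $(o_{\bar a})$ be the output terms of $C_n$, and let $T$ be the set of their subterms. Both $|T|$ and all multiplicities are at most $(n+1)^c$.

For all large $n$, Lemma 2 applies with $s=(n+1)^c$ and $k=c$. For the finitely many other $n$, the set $[n]$ supports every term. After enlarging the constant $k$, every term in $T$ therefore has a support of size at most $k$, for every $n$.

### Names

Let $D$ be the set of $k$-tuples of distinct points. If $n<k$, let $D$ instead consist of the $k$-tuples that list all $n$ points and then repeat the last one. In either case $D$ is a single $S_n$-orbit, and every set of at most $k$ points is contained in the entries of some tuple in $D$.

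List **all** of $T$, without repetition, as $t_0,\dots,t_{|T|-1}$. Let $\bar d_i$ be the lexicographically first tuple in $D$ whose entries support $t_i$. A *name* is a pair $p=(i,\bar a)$ with $0\le i<|T|$ and $\bar a\in D$. It denotes the term

$$\langle p\rangle=\sigma t_i,\qquad\text{where }\sigma\text{ is any permutation with }\sigma\bar d_i=\bar a.$$

If $\sigma'$ is another such permutation, then $\sigma^{-1}\sigma'$ fixes $\bar d_i$ and hence $t_i$. So $\langle p\rangle$ is well defined. Writing $\sigma(i,\bar a)=(i,\sigma\bar a)$, we have

$$\langle\sigma p\rangle=\sigma\langle p\rangle\quad\text{for all }\sigma\in S_n.\tag{2}$$

**Lemma 3.** *Every term in $T$ has exactly $|D|$ names.*

*Proof.* The names of the members of an orbit $O$ are the $|O|\cdot|D|$ pairs $(i,\bar a)$ with $t_i\in O$. By (2), all members of $O$ have equally many names. ∎

### Defining the wiring

Code integers below $(n+1)^c$ by $c$-tuples of numbers. A name is then a fixed-length tuple of numbers and points. Consider the following relations, each false when $p$ or $p'$ is not a name.

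- $\mathrm{Op}_f(p)$: the top symbol of $\langle p\rangle$ is the operation or constant $f$.
- $\mathrm{At}_R(p,\bar x)$: the term $\langle p\rangle$ is the atom $R(\bar x)$.
- $\mathrm{Out}(p,\bar x)$: the term $\langle p\rangle$ is $o_{\bar x}$.
- $W(p,p',j)$: we have $0\le j<m(\langle p\rangle,\langle p'\rangle)$.

**Lemma 4.** *These relations are definable in $\mathrm{FP}{+}\Upsilon$ for some $\Upsilon$. If $(C_n)$ is P-uniform, they are definable in $\mathrm{FP}{+}{\le}$ for a suitable listing of $T$.*

*Proof.* Let $P(\bar x,\bar\nu)$ be one of them, with point arguments $\bar x$ and number arguments $\bar\nu$. It depends only on $n$, not on the input relations. By (1), (2) and equivariance, it is invariant under $S_n$ acting on $\bar x$. Tuples of points with the same equality type lie in the same orbit, so

$$P(\bar x,\bar\nu)\iff\bigvee_e\big(e(\bar x)\wedge P^e(\bar\nu)\big).$$

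Here $e$ ranges over the finitely many equality types, and $P^e(\bar\nu)$ says that $P(\bar a,\bar\nu)$ holds for some $\bar a$ of type $e$. The relations $P^e$ involve only numbers, so we may take them as advice.

In the P-uniform case they are decidable in polynomial time, and (F1) defines them. Indeed, the equality test for terms lets us list $T$. It also lets us find each $\bar d_i$: try the at most $n^k$ tuples in $D$, testing whether all transpositions outside the tuple fix $t_i$. We can then compute $\langle p\rangle$ for every name and tabulate the relations. ∎

### Evaluation

We build a relation $V(p,\beta)$, with $\beta$ a number variable, meaning "$\langle p\rangle$ has been found to have value $\beta$". For $\beta\in\{0,1\}$, abbreviate

$$Z_\beta(p)=\{(p',j): W(p,p',j)\wedge V(p',\beta)\}.$$

Define

$$
\begin{aligned}
\mathrm{ready}(p):={}&\forall p'\,\forall j\,\big(W(p,p',j)\to (V(p',0)\vee V(p',1))\big),\\[3pt]
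\mathrm{val}(p):={}&\mathrm{Op}_1(p)\ \vee\ \bigvee_{R\in\tau}\exists\bar x\,\big(\mathrm{At}_R(p,\bar x)\wedge R(\bar x)\big)\\
&\vee\big(\mathrm{Op}_{\rm AND}(p)\wedge Z_0(p)=\emptyset\big)\vee\big(\mathrm{Op}_{\rm OR}(p)\wedge Z_1(p)\ne\emptyset\big)\\
&\vee\big(\mathrm{Op}_{\rm NOT}(p)\wedge Z_1(p)=\emptyset\big)\vee\big(\mathrm{Op}_{\rm MAJ}(p)\wedge|Z_1(p)|\ge|Z_0(p)|\big),\\[3pt]
\theta(p,\beta):={}&\mathrm{ready}(p)\wedge\big((\beta=1\wedge\mathrm{val}(p))\vee(\beta=0\wedge\neg\mathrm{val}(p))\big).
\end{aligned}
$$

We claim that the inflationary fixed point of $\theta$ assigns each name exactly its correct value. Tuples that are not names play no role, since $W$ and Out ignore them.

Suppose that all values assigned to names so far are correct, and that the name $p$ is ready. By Lemma 3,

$$|Z_\beta(p)|=|D|\cdot\sum_{u\in T\text{ of value }\beta}m(\langle p\rangle,u).$$

The positive factor $|D|$ affects neither the emptiness tests nor the majority comparison. So $\mathrm{val}(p)$ holds exactly when $\langle p\rangle$ is true, and the next stage also assigns only correct values. By induction on $h$, every name of a term of height $h$ receives a value by stage $h+1$. This proves the claim.

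The query computed by the circuits is therefore defined by

$$\exists p\,\big(\mathrm{Out}(p,\bar x)\wedge[\mathrm{ifp}_{V,p,\beta}\,\theta](p,1)\big).$$

Counting is used only in the MAJ clause, through (F2), and that clause is omitted for Boolean circuits. By Lemma 4, advice is needed only in the non-uniform case. This proves all the "only if" statements of the theorem.

## 5. From formulas to circuits

Fix a formula $\varphi(\bar x)$ of one of the four logics. We may assume that it is built from atomic formulas using $\neg$, $\vee$, $\exists$, ifp and tests $\#x\,\psi\ge\nu$, with $\nu$ a number variable. Any other use of a counting term can be replaced by a quantified variable constrained to be the largest number passing the test.

Fix $n$. An *assignment* $\alpha$ maps individual variables to points or numbers. It maps each free relation variable $X$ to a *table* $\alpha(X)$, which holds a term for each tuple of the appropriate sorts. On an input structure, a table represents the set of tuples whose terms are true.

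For each subformula $\psi$, define a term $\psi^\alpha$ as follows.

- For $R\in\tau$, the formula $R(\bar y)$ gives the atom $R(\alpha\bar y)$. For a relation variable $X$, the formula $X(\bar y)$ gives the entry $\alpha(X)(\alpha\bar y)$. Equality, order and advice atoms give their truth values, $0$ or $1$.
- Negation and disjunction give NOT and OR.
- The formula $\exists z\,\psi$ gives the OR of the terms $\psi^{\alpha[z\mapsto a]}$, over all $a$ in the sort of $z$.
- Let $j=\alpha(\nu)$. The test $\#x\,\psi\ge\nu$ gives the MAJ of the $n$ terms $\psi^{\alpha[x\mapsto a]}$, together with $n-j$ copies of $1$ and $j$ copies of $0$. This is true exactly when at least $j$ of the $n$ terms are true.
- For $[\mathrm{ifp}_{X,\bar z}\,\psi](\bar y)$ with $X$ of arity $r$, define tables
$$X_0(\bar u)=0,\qquad X_{i+1}(\bar u)=\mathrm{OR}\big(X_i(\bar u),\ \psi^{\alpha[X\mapsto X_i,\ \bar z\mapsto\bar u]}\big).$$
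There are at most $N=(n+1)^r$ tuples, so the represented relations reach the fixed point by stage $N$. Take the term $X_N(\alpha\bar y)$.

Each clause follows the semantics, so $\psi^\alpha$ computes the truth value of $\psi$ under $\alpha$.

Let $S_n$ act on assignments by moving points, fixing numbers, and setting $(\sigma\alpha)(X)(\sigma\bar u)=\sigma(\alpha(X)(\bar u))$. Then

$$\sigma(\psi^\alpha)=\psi^{\sigma\alpha}$$

by induction on $\psi$, with an inner induction on $i$ for ifp. Indeed, the constants depend only on numbers and on equalities between points. The remaining children in the quantifier and counting clauses form a multiset indexed by a whole sort, which $\sigma$ permutes. Hence the family $o_{\bar a}=\varphi^{[\bar x\mapsto\bar a]}$ is equivariant.

Store table entries as pointers to existing nodes. Each clause then creates polynomially many nodes and edges, and makes polynomially many recursive calls on proper subformulas. The recursion depth depends only on $\varphi$. So the DAG has polynomial size, and it is computable in polynomial time when there is no advice. It uses MAJ only if $\varphi$ uses counting. Lemma 1 converts it to the required symmetric circuit, which completes the proof of the theorem. ∎

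## 6. Remark: the quantitative support theorem

The Support Theorem of [1] also covers superpolynomial orbits. For $2/3\le\epsilon\le1$ and $n>2^{56/\epsilon^2}$, it gives supports of size at most $\frac{33}{\epsilon}\frac{\log s}{\log n}$ in rigid symmetric circuits with maximum orbit size $s\le2^{n^{1-\epsilon}}$.

Lemma 2 gives supports of size at most $2\frac{\log s}{\log n}$ whenever $n>16$ and $s\le2^{\sqrt n}$. To see this, put $k=\lfloor 2\log s/\log n\rfloor$. Then $k<\sqrt n/2$, so $k\log s<n/2$ and $k+1\le\sqrt n$. It follows that

$$\binom n{k+1}\ge\Big(\frac n{k+1}\Big)^{k+1}\ge n^{(k+1)/2}>s.$$

The proof of Lemma 2 also applies directly to the gates of a rigid symmetric circuit. By the definition of rigidity, distinct internal non-output gates with the same operation have different sets of children. An output gate $\Omega(\bar a)$ is treated like an atom.

We thus recover the Support Theorem of [1] with a better constant and a wider range. The argument does not reach the range $2^{o(n)}$ of the group-theoretic method, which the main theorem does not need.
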